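\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbS}{{\mathbb{S}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\let\geq\geqslant
\let\leq\leqslant

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[A short proof of localization for radial trees]{A Short Proof of Anderson Localization for Radial Trees With Random Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Damanik and Sukhtaiev that the Laplacian on a radial tree with i.i.d.\ branching numbers almost surely has a basis of exponentially decaying eigenfunctions. The argument compares the transfer matrices over two adjacent blocks, of lengths $\sqrt n$ and $n$. It uses no Green's functions, and the only result it quotes is Furstenberg's theorem at a fixed energy.
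\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of Anderson localization for radial trees with random branching. Let $\Gamma$ be a tree with root $o$, and let $\cV_n$ be the set of vertices at distance $n$ from $o$. The tree is radial, with branching numbers $\{b_n\}_{n=0}^\infty$, if each vertex of $\cV_n$ has exactly $b_n$ neighbors in $\cV_{n+1}$. We study the Laplace operator $\Delta$ on $\ell^2(\Gamma)$, cf.\ \eqref{lap}, and prove the following result of Damanik and Sukhtaiev \cite{DS}.

\begin{theorem}\label{AL}
Let $d>2$, and let the branching numbers $\{b_n\}_{n=0}^\infty$ be independent, identically distributed random variables in $\{2,\dots,d\}$ that are not almost surely constant. Then, almost surely, $\Delta$ has pure point spectrum and $\ell^2(\Gamma)$ has an orthonormal basis of exponentially decaying eigenfunctions. More precisely, if $f$ is an element of this basis and $E$ is its eigenvalue, then $E\neq0$ and, for every $\varepsilon>0$,
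\begin{equation}\label{decay}
|f(v)|\leq C_{f,\varepsilon}\,\frac{e^{-(L(E)-\varepsilon)n}}{\sqrt{b_0\cdots b_{n-1}}},\qquad v\in\cV_n,\ n\geq0,
\end{equation}
where $L(E)>0$ is the Lyapunov exponent, cf.\ \eqref{lyap}.
\end{theorem}

Since $b_n\geq2$, the bound \eqref{decay} includes the rate $L(E)+\frac{\log2}{2}$ obtained in \cite{DS}. Since $\#\cV_n=b_0\cdots b_{n-1}$, it also shows that the $\ell^2$ norm of $f$ on $\cV_n$ is exponentially small.

Localization on random radial metric trees was proved by Hislop and Post \cite{HiPo} by spectral averaging, a tool that is unavailable for integer-valued disorder. On the line, singular distributions were first treated by Carmona, Klein, and Martinelli \cite{CKM} using multi-scale analysis, and several more direct proofs are now known. The proof in \cite{DS}, and its extension in \cite{DFS}, follow Bucaj et al.\ \cite{BDF}, who build on \cite{BoSc}. This route passes through large deviations, Green's function bounds, elimination of double resonances, and the Avalanche Principle. Jitomirskaya and Zhu \cite{JZ} estimate Green's functions by means of large deviations for determinants, the Craig--Simon bound, and a comparison of the eigenvalues of two boxes; see \cite{Ra} for Jacobi matrices. Gorodetski and Kleptsyn \cite{GK} instead analyze in detail how the projective dynamics depends on the energy. The work closest to ours is that of Macera and Sodin \cite{MS}. They combine large deviations with a Wegner-type estimate to show that the Green's function of a box decays with high probability at each fixed energy. They then observe that the exceptional energies of a box form few intervals, and that two such sets can meet only if one contains an endpoint of the other. Decay of eigenfunctions follows by iterating the Green's function bound along a chain of boxes.

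We borrow the observation about endpoints from \cite[Section~2.3]{MS}, and the aim of proving Lyapunov behavior at all generalized eigenvalues from \cite{BDF,DS}. The simplification comes from applying that observation directly to the transfer matrices, over two adjacent blocks of very different lengths. Call an energy bad for a block if some column of the transfer matrix fails to grow at the Lyapunov rate. Let $k=\lfloor\sqrt n\rfloor$. Almost surely, for large $n$, no energy is bad for both $[0,k)$ and $[k,k+n)$. On a half-line, however, a generalized eigenvalue is automatically bad for $[0,k)$, because the first column \emph{is} the generalized eigenfunction. It is therefore good for $[k,k+n)$. As $k=o(n)$, the norm of the transfer matrix over $[0,n)$ grows at the Lyapunov rate too, and this forces the generalized eigenfunction to decay.

Thus finite-volume operators, Green's functions, and Wegner-type estimates never appear. No chaining of blocks is needed either, since a single good block covers almost all of $[0,n)$. The remaining ingredients are standard. We credit them where they occur and, except for Furstenberg's theorem, prove them in full. Dynamical localization, for which see \cite{DFS}, is not discussed here.

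\section{Decomposition of the Laplacian on Radial Trees}

In this section we fix a sequence $b=\{b_n\}_{n=0}^\infty$ in $\{2,\dots,d\}$ and the corresponding radial tree $\Gamma$. The Laplace operator is the bounded self-adjoint operator
\begin{equation}\label{lap}
(\Delta f)(v):=\sum_{v'\text{ adjacent to }v}f(v'),\qquad f\in\ell^2(\Gamma).
\end{equation}
Write $\bbZ^+=\{0,1,2,\dots\}$, let $(Tb)_n:=b_{n+1}$, and let $J(b)$ be the Jacobi matrix on $\ell^2(\bbZ^+)$ given by
\begin{equation}\label{jac}
[J(b)u](n):=\sqrt{b_{n-1}}\,u(n-1)+\sqrt{b_n}\,u(n+1),\qquad n\in\bbZ^+.
\end{equation}
Throughout, terms with index $-1$ are zero and empty products equal one. The following reduction is well known, cf.\ \cite{AF,Br}.

\begin{theorem}\label{dec}
The space $\ell^2(\Gamma)$ is the orthogonal sum of the ranges of countably many isometries $\Phi:\ell^2(\bbZ^+)\to\ell^2(\Gamma)$. For each of them there is $N\in\bbZ^+$ such that $\Delta\Phi=\Phi J(T^Nb)$, every $\Phi u$ vanishes on $\cV_n$ for $n<N$, and
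\begin{equation}\label{sup}
|(\Phi u)(v)|\leq\frac{|u(n-N)|}{\sqrt{b_N\cdots b_{n-1}}},\qquad v\in\cV_n,\ n\geq N.
\end{equation}
\end{theorem}

\begin{proof}
Let $(Sf)(v)$ be the value of $f$ at the parent of $v$, with $(Sf)(o):=0$. Then $S^*$ sums over children, so $\Delta=S+S^*$ and $S^*S=b_n$ on $\ell^2(\cV_n)$. In particular, $b_n^{-1/2}S$ maps $\ell^2(\cV_n)$ isometrically into $\ell^2(\cV_{n+1})$. The operator $S^*$ vanishes on the spaces
\[
K_0:=\ell^2(\cV_0),\qquad K_N:=\ell^2(\cV_N)\ominus S\ell^2(\cV_{N-1}),\quad N\geq1.
\]
Choose an orthonormal basis of each $K_N$, and for each of its elements $h$ put
\[
\varphi_{h,j}:=(b_N\cdots b_{N+j-1})^{-1/2}S^jh\in\ell^2(\cV_{N+j}),\qquad j\in\bbZ^+.
\]
By induction on $n$, the vectors $\varphi_{h,j}$ with $N+j=n$ form an orthonormal basis of $\ell^2(\cV_n)$. Moreover,
\[
S\varphi_{h,j}=\sqrt{b_{N+j}}\,\varphi_{h,j+1},\qquad S^*\varphi_{h,j+1}=\sqrt{b_{N+j}}\,\varphi_{h,j},\qquad S^*\varphi_{h,0}=0.
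\]
Hence the isometries $\Phi_hu:=\sum_ju(j)\varphi_{h,j}$ have the stated properties. The bound \eqref{sup} holds because $\|S^jh\|_\infty=\|h\|_\infty\leq1$.
\end{proof}

\section{Localization for the Half-Line Jacobi Matrices}

Now let the branching numbers be random, as in Theorem \ref{AL}. Their common law is supported on a finite set $\cA$ with at least two points, each of positive probability. We equip $\Omega:=\cA^{\bbZ^+}$ with the product measure $\mu$, write $\bbE$ for the expectation, and take $b=\omega\in\Omega$.

For $E\in\bbR$, let $u(n)=p_n(E)$ be the solution of the difference equation $J(\omega)u=Eu$ with $u(0)=1$. Each $p_n$ is a real polynomial, and every solution is a multiple of this one. Define the $\SL(2,\bbR)$ matrices
\[
A^E(\alpha):=\frac1{\sqrt\alpha}\begin{bmatrix}E&-1\\ \alpha&0\end{bmatrix},\qquad M_n^E(\omega):=A^E(\omega_{n-1})\cdots A^E(\omega_0).
\]
The entries of $M_n^E(\omega)$ are polynomials in $E$ of degree at most $n$. If $e_1,e_2$ is the standard basis of $\bbR^2$, then \eqref{jac} gives
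\begin{equation}\label{col}
M_n^E(\omega)e_1=\begin{bmatrix}p_n(E)\\ \sqrt{\omega_{n-1}}\,p_{n-1}(E)\end{bmatrix}.
\end{equation}
We use the Euclidean norm on $\bbR^2$ and denote the unit circle by $\bbS$. Setting $\Lambda=\Lambda(E):=\max_{\alpha\in\cA}\|A^E(\alpha)\|$, one has $\|M_n^E(\omega)^{\pm1}\|\leq\Lambda^n$.

Our starting point is Furstenberg's theorem.

\begin{theorem}[{\cite[Theorems 8.5, 8.6]{F63}; see also \cite[Part A, Chapter II]{BL}}]\label{fur}
Let $A_0,A_1,\dots$ be i.i.d.\ random matrices in $\SL(2,\bbR)$ whose law has finite support. Suppose that the group generated by this support is unbounded and leaves no nonempty finite set of lines through the origin invariant. Then there is $L>0$ such that, for each $w\in\bbR^2\setminus\{0\}$, almost surely $\frac1n\log\|A_{n-1}\cdots A_0w\|\to L$.
\end{theorem}

The hypotheses hold for $A_n=A^E(\omega_n)$ whenever $E\neq0$, as in \cite{DS}. Indeed, for distinct $\alpha,\beta\in\cA$, the matrix
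\[
A^E(\alpha)A^E(\beta)^{-1}=\diag\big(\sqrt{\beta/\alpha},\sqrt{\alpha/\beta}\,\big)
\]
has unbounded powers, and only the two coordinate axes have finite orbits under it. A finite invariant set of lines therefore consists of axes. But $A^E(\alpha)$ maps $\bbR e_2$ to $\bbR e_1$, and it maps $\bbR e_1$ to the line through $(E,\alpha)^\top$, which is not an axis. So such a set is empty. Hence, for each $E\neq0$, there is $L(E)>0$ such that for each $w\in\bbS$,
\begin{equation}\label{lyap}
\lim_{n\to\infty}\frac1n\log\|M_n^E(\omega)w\|=L(E)\quad\text{for $\mu$-almost every }\omega.
\end{equation}

The null set in \eqref{lyap} depends on $E$. The main task is to control the transfer matrices simultaneously at all energies in the random set of generalized eigenvalues,
\[
\cG(\omega):=\{E\in\bbR: p_n(E)=O(n)\text{ as }n\to\infty\}.
\]

\begin{theorem}\label{key}
For $\mu$-almost every $\omega$ and all $E\in\cG(\omega)\setminus\{0\}$, one has
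\begin{equation}\label{limits}
\lim_{n\to\infty}\frac1n\log\|M_n^E(\omega)\|=L(E),\qquad \lim_{n\to\infty}\frac1n\log\|M_n^E(\omega)e_1\|=-L(E).
\end{equation}
\end{theorem}

We prepare the proof with two results. The first is a large deviation estimate that goes back to Le Page \cite{LP}. We derive it by the averaging argument of Furstenberg and Kifer \cite{FuKi}, followed by the usual exponential moment bound, cf.\ \cite{CKM}.

\begin{theorem}\label{ldt}
Let $E_0\neq0$ and $\varepsilon>0$. There are a compact interval $I\subset\bbR\setminus\{0\}$, with $E_0$ in its interior, and constants $C,c>0$ such that
\begin{equation}\label{ld}
\mu\big\{\omega:\big|\log\|M_n^E(\omega)w\|-nL(E_0)\big|\geq\varepsilon n\big\}\leq Ce^{-cn}
\end{equation}
for all $E\in I$, $w\in\bbS$, and $n\in\bbN$. In particular, by \eqref{lyap}, $|L(E)-L(E_0)|\leq\varepsilon$ for $E\in I$.
\end{theorem}

\begin{proof}
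Write $L=L(E_0)$.

{\bf Step 1.} The functions $f_n(w):=\frac1n\bbE\log\|M_n^{E_0}w\|$ converge to $L$ uniformly on $\bbS$.

They are uniformly bounded, and they converge to $L$ pointwise by \eqref{lyap} and bounded convergence. Define $P:C(\bbS)\to C(\bbS)$ by
\[
(Pg)(w):=\bbE\,g\big(M_1^{E_0}w/\|M_1^{E_0}w\|\big).
\]
By independence, $f_n=\frac1n\sum_{j<n}P^jf_1$. Suppose that $|f_{n_i}(w_i)-L|\geq\delta>0$ for some $n_i\to\infty$ and $w_i\in\bbS$. Along a subsequence, the probability measures $\nu_i(g):=\frac1{n_i}\sum_{j<n_i}(P^jg)(w_i)$ converge weakly to a probability measure $\nu$. Since $\nu_i(f_1)=f_{n_i}(w_i)$, we have $|\nu(f_1)-L|\geq\delta$. On the other hand, $|\nu_i(Pg-g)|\leq2\|g\|_\infty/n_i$, so $\nu(Pg)=\nu(g)$ for all $g\in C(\bbS)$. Thus $\nu(f_1)=\nu(f_n)\to L$, a contradiction.

{\bf Step 2.} Fix $m$ with $\|f_m-L\|_\infty\leq\varepsilon/4$, and put
\[
X(E,w,\omega):=\log\|M_m^E(\omega)w\|-mL.
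\]
By continuity in $(E,w)$, we can choose $I$ so that $|\bbE X|\leq\varepsilon m/2$ on $I\times\bbS$. Let $K$ bound $|X|$ on $I\times\bbS\times\Omega$, and pick $s>0$ with $sK\leq1$ and $sK^2\leq\varepsilon m/4$. As $e^x\leq1+x+x^2$ for $|x|\leq1$,
\begin{equation}\label{mom}
\bbE e^{\pm sX}\leq1+s\varepsilon m/2+s^2K^2\leq e^{3s\varepsilon m/4}\quad\text{on }I\times\bbS.
\end{equation}
Let $w_j:=M^E_{jm}(\omega)w/\|M^E_{jm}(\omega)w\|$, which depends only on $\omega_0,\dots,\omega_{jm-1}$. Then
\[
Y_n:=\log\|M_n^E(\omega)w\|-nL=\sum_{0\leq j<\lfloor n/m\rfloor}X(E,w_j,T^{jm}\omega)+O(1),
\]
uniformly on $I\times\bbS\times\Omega$. Applying \eqref{mom} to one block of $m$ variables at a time, starting with the last, we get $\bbE e^{\pm sY_n}\leq C'e^{3s\varepsilon n/4}$. Markov's inequality yields \eqref{ld} with $C=2C'$ and $c=s\varepsilon/4$.
\end{proof}

Given $E_0$, $\varepsilon$, and $I$ as in Theorem \ref{ldt}, define the compact set of bad energies
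\[
\cB_n(\omega):=\big\{E\in I:\big|\log\|M_n^E(\omega)e_i\|-nL(E_0)\big|\geq\varepsilon n\text{ for $i=1$ or $i=2$}\big\}.
\]
The second result says that two adjacent blocks have no bad energy in common. This is where we use the endpoint observation of \cite{MS}.

\begin{theorem}\label{two}
For $\mu$-almost every $\omega$ and all sufficiently large $n$, one has
\begin{equation}\label{disj}
\cB_k(\omega)\cap\cB_n(T^k\omega)=\emptyset,\qquad k:=\lfloor\sqrt n\rfloor.
\end{equation}
\end{theorem}

\begin{proof}
Whether $E\in I$ belongs to $\cB_n(\omega)$ is determined by the signs of the four polynomials
\[
E\mapsto\|M_n^E(\omega)e_i\|^2-e^{2n(L(E_0)\pm\varepsilon)},\qquad i=1,2,
\]
each of degree at most $2n$. Let $\cZ_n(\omega)$ consist of $\min I$ and the roots in $I$ of those among them that do not vanish identically. Then $\#\cZ_n(\omega)\leq8n+1\leq9n$.

Suppose that the intersection in \eqref{disj} is nonempty. Its smallest element belongs to $\cZ_k(\omega)\cup\cZ_n(T^k\omega)$, for otherwise it could be decreased slightly without leaving $I$ or changing any of the signs. Consequently,
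\[
\cZ_k(\omega)\cap\cB_n(T^k\omega)\neq\emptyset\qquad\text{or}\qquad\cZ_n(T^k\omega)\cap\cB_k(\omega)\neq\emptyset.
\]
In each of these two events, one set depends only on $\omega_0,\dots,\omega_{k-1}$ and the other only on $\omega_k,\dots,\omega_{k+n-1}$. Condition on the variables that determine the finite set, and apply \eqref{ld} with $w=e_1,e_2$ at each of its points. This shows that \eqref{disj} fails with probability at most
\[
18C\big(ke^{-cn}+ne^{-ck}\big).
\]
The bound is summable in $n$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
For $l\in\bbN$ and $E_0\neq0$, take the interval $I$ given by Theorem \ref{ldt} with $\varepsilon=\min\{1/l,L(E_0)/2\}$. For each $l$, select countably many of these intervals that cover $\bbR\setminus\{0\}$. Almost every $\omega$ satisfies the conclusion of Theorem \ref{two} for all the selected triples $(E_0,\varepsilon,I)$. Fix such an $\omega$ and any $E\in\cG(\omega)\setminus\{0\}$.

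{\bf Step 1.} We prove the first limit in \eqref{limits}. Given $l$, choose an interval from the $l$-th cover that contains $E$. By \eqref{col}, $\|M_k^E(\omega)e_1\|=O(k)$. Since $L(E_0)-\varepsilon>0$, it follows that $E\in\cB_k(\omega)$ for all large $k$. By \eqref{disj}, $E\notin\cB_n(T^k\omega)$ for all large $n$, where $k=\lfloor\sqrt n\rfloor$. Hence
\[
\big|\log\|M_n^E(T^k\omega)\|-nL(E_0)\big|\leq\varepsilon n+\log2.
\]
The identity $M_n^E(T^k\omega)M_k^E(\omega)=M_k^E(T^n\omega)M_n^E(\omega)$ gives
\[
\big|\log\|M_n^E(\omega)\|-\log\|M_n^E(T^k\omega)\|\big|\leq2k\log\Lambda=o(n).
\]
Together with $|L(E)-L(E_0)|\leq\varepsilon\leq1/l$, these bounds imply
\[
\limsup_{n\to\infty}\Big|\frac1n\log\|M_n^E(\omega)\|-L(E)\Big|\leq\frac2l,
\]
and $l$ is arbitrary.

{\bf Step 2.} The second limit follows deterministically. This is a special case of Ruelle's theorem \cite{Ru}, which we check by reduction of order. Let $L=L(E)$, and let $x_n$ and $y_n$ be the first and second columns of $M_n^E(\omega)$. Since $\|x_n\|=O(n)$, Step 1 gives $\|y_n\|=e^{Ln+o(n)}$. Write
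\[
x_n=t_ny_n+z_n,\qquad t_n\in\bbR,\quad z_n\perp y_n.
\]
Then $|t_n|\leq\|x_n\|/\|y_n\|\to0$, and $\|z_n\|=\|y_n\|^{-1}$ because $\det M_n^E(\omega)=1$. Applying $A^E(\omega_n)$, we get $x_{n+1}=t_ny_{n+1}+A^E(\omega_n)z_n$. Taking the inner product with $y_{n+1}$ shows that
\[
|t_{n+1}-t_n|\leq\frac{\Lambda}{\|y_n\|\,\|y_{n+1}\|}=e^{-2Ln+o(n)}.
\]
Summing from $n$ to infinity, we obtain $|t_n|\leq e^{-2Ln+o(n)}$. The inequalities
\[
\|y_n\|^{-1}\leq\|x_n\|\leq|t_n|\,\|y_n\|+\|y_n\|^{-1}
\]
now give $\|x_n\|=e^{-Ln+o(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AL}]
First we show that, almost surely, $0$ is not an eigenvalue of $J(\omega)$. By \eqref{jac},
\[
\log|p_{2n}(0)|=\frac12\sum_{j=0}^{n-1}(\log\omega_{2j}-\log\omega_{2j+1}).
\]
The events that this sum tends to $-\infty$ and to $+\infty$ are disjoint tail events. They have equal probability, as one sees by exchanging $\omega_{2j}$ and $\omega_{2j+1}$ for all $j$. By Kolmogorov's zero-one law, both are null. Thus, almost surely, $p_{2n}(0)$ does not tend to zero, which proves the claim.

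Let $\Omega_0$ be a full-measure set on which both this claim and the conclusion of Theorem \ref{key} hold. Fix $\omega\in\Omega_0$, and let $\rho$ be the spectral measure of $J(\omega)$ and $\delta_0$. We use the standard Schnol-type argument. By \eqref{jac} and induction, $p_n(J(\omega))\delta_0=\delta_n$. Hence $\delta_0$ is cyclic and $\int p_n^2\,d\rho=1$, so
\[
\int\sum_{n=1}^\infty\frac{p_n(E)^2}{n^2}\,d\rho(E)<\infty.
\]
It follows that $\rho$-almost every $E$ lies in $\cG(\omega)$. Moreover, $\rho(\{0\})=0$, and every $E\in\cG(\omega)\setminus\{0\}$ is an eigenvalue by \eqref{col} and \eqref{limits}. So $\rho$ is carried by the countable set of eigenvalues. By cyclicity, $J(\omega)$ has an orthonormal basis of eigenvectors. Each eigenvector $u$ is bounded, so its eigenvalue $E$ lies in $\cG(\omega)\setminus\{0\}$, and \eqref{limits} yields
\begin{equation}\label{half}
|u(n)|\leq C_{u,\varepsilon}e^{-(L(E)-\varepsilon)n},\qquad n\in\bbZ^+,\ \varepsilon>0.
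\end{equation}

Finally, $T$ preserves $\mu$, so almost every $\omega$ satisfies $T^N\omega\in\Omega_0$ for all $N\in\bbZ^+$. For such $\omega$, apply each isometry $\Phi$ of Theorem \ref{dec} to an orthonormal basis of eigenvectors of the corresponding $J(T^N\omega)$. The resulting functions form an orthonormal basis of $\ell^2(\Gamma)$ and are eigenfunctions of $\Delta$. By \eqref{sup} and \eqref{half}, they satisfy \eqref{decay}, with the factors that depend on $N$ absorbed in the constant.
\end{proof}

\end{document}
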